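\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{transfer}{Left transfer principle}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MC}{MC}
\newcommand{\MCdg}{\MC_{\mathrm{dg}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cog}{\mathsf{Cog}}
\newcommand{\Mod}{\mathsf{Mod}\textrm{-}}
\newcommand{\Comod}{\mathsf{Comod}\textrm{-}}
\newcommand{\B}{\check{B}}
\newcommand{\Bred}{\check{B}_{\mathrm{red}}}
\newcommand{\M}{\mathcal{M}}
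\newcommand{\m}{\mathfrak{m}}
\newcommand{\DII}{D^{\mathrm{II}}_c}

\title{Koszul duality of second kind over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guan and Lazarev identified the compactly generated derived category of second kind of a curved algebra over a field with the homotopy category of comodules over its extended bar construction. We prove this, as a Quillen equivalence, for every curved algebra over every commutative ring. No flatness is assumed and the unit need not split. We also construct, over every commutative ring, a Quillen equivalence between curved algebras and curved coalgebras with Maurer--Cartan equivalences as weak equivalences. Such an equivalence was previously known over perfect fields.
\end{abstract}
\maketitle

\section{Introduction}

Koszul duality exchanges an algebra for a coalgebra while keeping the associated homotopy theory. It played this role in rational homotopy theory \cite{Qui}, was freed from connectivity assumptions by Hinich \cite{Hin}, and for associative algebras took its standard form in Positselski's memoir \cite{Pos}. There the dual of a dg algebra is its conilpotent bar construction, and modules are taken up to quasi-isomorphism.

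The nonconilpotent counterpart is due to Guan and Lazarev \cite{GL}. For a curved algebra $A$ over a field they consider the maps of modules that look like quasi-isomorphisms to all finitely generated twisted modules. Inverting these gives a compactly generated category $\DII(A)$. Their main theorem \cite[Theorems 3.10 and 4.7]{GL} is a Quillen equivalence between $A$-modules and comodules over the extended bar construction of Anel and Joyal \cite{AJ}, whose underlying coalgebra is cofree. The theorem has since been extended to bimodules \cite{GHLR} and to contramodules \cite{HR}. Its furthest development is the global Koszul duality of Booth and Lazarev \cite{BL}, a Quillen equivalence between curved algebras and curved coalgebras themselves.

All of this takes place over a field, which in \cite{BL} and \cite{GHLR} is perfect. The proofs rely on facts peculiar to fields: comodules form an abelian category, they are unions of finite-dimensional ones, and finite-dimensional coalgebras have a structure theory. None of these is available over a general ring. Bar constructions for curved algebras over rings have been studied by Nicol\'as \cite{Nic}, Lyubashenko \cite{Lyu} and Burke \cite{Bur}, but with the tensor coalgebra in place of the cofree one.

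We show that the hypothesis on the ground ring can be dropped altogether. Let $k$ be any commutative ring. To each curved $k$-algebra $A$ we attach a curved coalgebra $\B A$, with no choices involved, and prove the following.
\begin{enumerate}
\item The categories of $A$-modules and of $\B A$-comodules are Quillen equivalent, with homotopy category $\DII(A)$. The comodules that are finitely generated and projective over $k$ are compact generators (Theorem \ref{thm:main}).
\item The functor $\B$ and the cobar construction form a Quillen equivalence between curved algebras and curved coalgebras, the weak equivalences being the Maurer--Cartan equivalences of \cite{BL} (Theorem \ref{thm:global}).
\end{enumerate}
Thus integral cochain algebras, torsion algebras such as $\mathbb{Z}/p^n$ over $\mathbb{Z}$, and algebras over imperfect fields are all covered.

The starting point is the two-term resolution of \cite[Proposition 2.4]{GL}. A version of it follows from the universal property of the cofree coalgebra alone, and so holds even when that coalgebra is not flat. From it we deduce that the Koszul duality adjunctions are idempotent up to homotopy. This takes the place of both local finiteness and structure theory.

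Two qualifications are needed. In (1) the Koszul functors form a Quillen equivalence with an \emph{injective} model structure on $A$-modules, which the identity functor then connects to the projective structure of \cite{GL}. This extra step cannot be avoided in general (Example \ref{ex:valuation}). In (2) we use strict morphisms, so our model categories are not literally those of \cite{BL}, and we do not claim that they are cofibrantly generated or monoidal.

\subsection{Notation and conventions}

The commutative ring $k$ is arbitrary. Graded modules are cohomologically $\mathbb{Z}$-graded $k$-modules, and $(\Sigma V)^i=V^{i+1}$. The symbols $\otimes$ and $\Hom$ denote the graded tensor product and Hom over $k$, with the Koszul sign rule. \emph{Finite} means finitely generated and projective over $k$. A \emph{precomplex} is a graded module with an operator $d$ of degree one. Tensor products and Homs of precomplexes are precomplexes by the usual formulas.

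A \emph{curved algebra} is a unital algebra $A$ in precomplexes, possibly zero, with an element $h=h_A\in A^2$ such that $dh=0$ and $d^2=[h,-]$. A \emph{curved coalgebra} is a counital coalgebra $(C,\Delta,\epsilon)$ in precomplexes with a map $h=h_C\colon C\to k$ of degree two such that $hd=0$ and $d^2=(1\otimes h-h\otimes1)\Delta$. Morphisms are strict, that is, they preserve $d$ and $h$. The resulting categories are $\Alg$ and $\Cog$.

Modules and comodules are precomplexes with an action $\mu$, or a right or left coaction $\rho$ or $\lambda$, commuting with $d$. For right modules, left modules, right comodules and left comodules we require, respectively,
\[
d^2m=-mh,\qquad d^2m=hm,\qquad d^2=(1\otimes h)\rho,\qquad d^2=-(h\otimes1)\lambda .
\]
Right modules and comodules are the default. They form dg categories, and $\Mod A$ and $\Comod C$ denote the categories of closed morphisms of degree zero. A module is \emph{induced} if it has the form $V\otimes A$ once $d$ is forgotten; it is a \emph{finitely generated twisted module} if moreover $V$ is finite. A comodule is \emph{coinduced} if it has the form $V\otimes C$ once $d$ is forgotten.

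All these categories are locally presentable, as is that of graded coalgebras. For algebras and modules this is clear. The others are obtained from graded modules by inserters and equifiers of accessible functors, so are accessible \cite[2.72, 2.76]{AR}, and have colimits computed on underlying graded modules.

Two further conventions will save repetition.

\emph{Coefficients.} Let $E$ be a curved algebra or coalgebra. A right (co)module \emph{with coefficients in $E$} carries in addition a commuting left (co)action of $E$, and $d^2$ is the sum of the two expressions prescribed above. All maps between such objects, including those in an unadorned $\Hom$, are to respect $E$. In the definition of (co)induced objects, $V$ is then a graded left $E$-(co)module. Proposition \ref{prop:exact} and the statements in Sections \ref{sec:twisting} and \ref{sec:idempotent} are made and proved with arbitrary coefficients, except for Lemma \ref{lem:finite}. They also hold with left and right exchanged, by passing to opposite (co)algebras.

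\emph{Duality.} Reversing all arrows between graded modules, and the sign of each $d$, exchanges curved algebras with curved coalgebras and modules with comodules. An argument that uses only tensor products, shifts, finite direct sums and the universal property of a cofree coalgebra therefore has a dual, in which the tensor algebra is used instead.

\section{Extended bar construction over a ring}

The forgetful functor from graded coalgebras to graded modules preserves colimits, so it has a right adjoint; cf.~\cite{Bar}. Its value on $W$ is the \emph{cofree coalgebra} $C$ on $W$, which comes with a universal map $p\colon C\to W$. We shall need no explicit description of $C$. A \emph{coderivation} from a graded $C$-bicomodule $M$ to $C$ is a map $\theta$ with $\Delta\theta=(1\otimes\theta)\lambda+(\theta\otimes1)\rho$.

\begin{prop}\label{prop:cofree}
Let $C$ be the cofree coalgebra on a graded module $W$.
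\begin{enumerate}
\item The map $p$ has a $k$-linear section.
\item For any graded bicomodule $M$, the assignment $\theta\mapsto p\theta$ is a bijection from coderivations $M\to C$ to $\Hom(M,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), make $k\oplus W$ a coalgebra with $W$ primitive, and lift the projection $k\oplus W\to W$ to $C$. For (2), shifting $M$ reduces us to degree zero. Coderivations of degree zero are the same as coalgebra maps from the square-zero extension $C\oplus M$ to $C$ that restrict to the identity on $C$. These correspond to linear maps $C\oplus M\to W$ that restrict to $p$.
\end{proof}

For a linear map $f\colon N\to J$ between graded comodules, put $\delta f=\rho f-(f\otimes1)\rho$. Thus $f$ is a comodule map exactly when $\delta f=0$.

\begin{prop}\label{prop:exact}
Let $C$ be the cofree coalgebra on $W$, and let $N$ and $J$ be graded comodules with $J$ coinduced. Then the following sequence is exact:
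\[
0\longrightarrow\Hom_C(N,J)\longrightarrow\Hom(N,J)\xrightarrow{\ (1\otimes p)\delta\ }\Hom(N,J\otimes W)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Let $\theta\colon C\otimes W\otimes C\to C$ be the coderivation with $p\theta=\epsilon\otimes1\otimes\epsilon$. For $w\colon N\to J\otimes W$ define
\[
z(w)=(1\otimes\theta)(\rho\otimes1\otimes1)(w\otimes1)\rho\colon N\to J\otimes C .
\]
Then $(1\otimes p)z(w)=w$. The coderivation identity and coassociativity show that $z=z(w)$ satisfies
\[
(1\otimes\Delta)z=(\rho\otimes1)z+(z\otimes1)\rho .
\]
Write $J=V\otimes C$ and put $f=(1_V\otimes\epsilon\otimes1)z\colon N\to J$. Applying $1_V\otimes\epsilon\otimes1\otimes1$ to the last identity gives $\rho f=z+(f\otimes1)\rho$. Hence $(1\otimes p)\delta f=w$, which proves surjectivity.

For exactness in the middle, consider the coderivation $\nu=\epsilon\otimes1-1\otimes\epsilon\colon C\otimes C\to C$ and the bicomodule map
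\[
j=(1\otimes p\otimes1)(1\otimes\Delta-\Delta\otimes1)\colon C\otimes C\to C\otimes W\otimes C .
\]
We have $p\theta j=\epsilon\otimes p-p\otimes\epsilon=p\nu$, so $\theta j=\nu$ by Proposition \ref{prop:cofree}. Given any $f\colon N\to J$, put $w=(1\otimes p)\delta f$ and $Z=(\rho f\otimes1)\rho\colon N\to J\otimes C\otimes C$. Counitality and coassociativity give, respectively,
\[
(1\otimes\nu)Z=-\delta f,\qquad(1\otimes j)Z=-(\rho\otimes1\otimes1)(w\otimes1)\rho .
\]
Therefore $\delta f=z(w)$, and $w=0$ implies $\delta f=0$.
\end{proof}

\subsection{Twisting cochains and representability}

An element $x$ of degree one in a curved algebra is \emph{Maurer--Cartan} if $h+dx+x^2=0$. For $C\in\Cog$ and $A\in\Alg$, the convolution algebra $\Hom(C,A)$ is curved with curvature $h_A+h_C$; here we suppress the counit of $C$ and the unit of $A$. Its Maurer--Cartan elements are the \emph{twisting cochains} $C\to A$.

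The construction in \cite{GL} depends on a splitting of the unit $k\to A$. We do without one by making the curvature an extra cogenerator.

\begin{defn}
The \emph{extended bar construction} $\B A$ is the cofree coalgebra on $\Sigma A\oplus\Sigma^2k$. Regard $p$ as a pair of maps $\xi\colon\B A\to A$ and $h\colon\B A\to k$ of degrees one and two. The operator $d$ is the unique coderivation of degree one for which $hd=0$ and
\begin{equation}\label{eq:MC}
h_A+h+d_A\xi+\xi d+\xi^2=0 .
\end{equation}
Suppose that the unit is split injective and a decomposition $A=k\oplus\bar A$ is chosen. The \emph{reduced} construction $\Bred A$ is the cofree coalgebra on $\Sigma\bar A$, with $p$ regarded as a map $\xi\colon\Bred A\to\bar A$. Its coderivation $d$ and its curvature $h$ are defined by the $\bar A$-component and the $k$-component of \eqref{eq:MC}.

The \emph{cobar construction} $\Omega C$ is defined dually to $\B A$. It is the tensor algebra on $\Sigma^{-1}C\oplus\Sigma^{-2}k$. The generators give a map $\iota\colon C\to\Omega C$ of degree one and the curvature $h$, and $d$ is determined by $dh=0$ and the Maurer--Cartan equation for $\iota$.
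\end{defn}

\begin{prop}\label{prop:rep}
These constructions give curved coalgebras $\B A$, $\Bred A$ and a curved algebra $\Omega C$. For $D\in\Cog$ and $A\in\Alg$ there are natural bijections
\[
\Hom_{\Alg}(\Omega D,A)\cong\MC\Hom(D,A)\cong\Hom_{\Cog}(D,\B A).
\]
Morphisms $D\to\Bred A$ correspond to the twisting cochains with values in $\bar A$.
\end{prop}

\begin{proof}
Let $C$ be either bar construction, and consider the coderivation $\omega=d^2-(1\otimes h-h\otimes1)\Delta$. In $\Hom(C,A)$ we have $d(d\xi)=[h_A+h,\xi]-\xi\omega$, and \eqref{eq:MC} reads $h_A+h+d\xi+\xi^2=0$. Differentiating this equation gives $hd+\xi\omega=0$. For $\B A$ we have $hd=0$ by definition, so $\xi\omega=0$; also $h\omega=0$. For $\Bred A$ the two terms take values in $k$ and in $\bar A$, so both vanish. In either case $p\omega=0$, and so $\omega=0$.

Let $g\colon D\to C$ be a map of graded coalgebras and put $x=\xi g$. The map $dg-gd$ is a coderivation $D\to C$, and \eqref{eq:MC} gives
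\[
\xi(dg-gd)=-(h_A+hg+dx+x^2).
\]
If $g$ is a morphism in $\Cog$, then $x$ is therefore a twisting cochain. Conversely, let $x$ be a twisting cochain. For $\B A$, let $g$ be the map classified by $(x,h_D)$. Then $\xi$ and $h$ both annihilate $dg-gd$, so $dg=gd$. For $\Bred A$, let $g$ be classified by $x$. The displayed identity becomes $\xi(dg-gd)=h_D-hg$. Its sides take values in $\bar A$ and in $k$, so both vanish. The assertions about $\Omega$ are dual.
\end{proof}

\section{Koszul duality for modules over a ring}

\subsection{Twisted tensor products}\label{sec:twisting}

Let $\tau\colon C\to A$ be a twisting cochain. For a right comodule $N$ and a left module $M$, let $N\otimes_\tau M$ be $N\otimes M$ with the operator
\[
d+(1\otimes\mu)(1\otimes\tau\otimes1)(\rho\otimes1).
\]
For a right module $M$ and a left comodule $N$, let $M\otimes_\tau N$ be $M\otimes N$ with the operator
\[
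d-(\mu\otimes1)(1\otimes\tau\otimes1)(1\otimes\lambda).
\]
As in \cite[Section 6.2]{Pos}, we obtain dg functors
\[
G_\tau\colon\Comod C\rightleftarrows\Mod A\;{:}\,F_\tau,\qquad G_\tau N=N\otimes_\tau A,\quad F_\tau M=M\otimes_\tau C .
\]
Indeed, $f\mapsto(1\otimes\mu)(1\otimes f\otimes1)(\rho\otimes1)$ is an algebra map $\Hom(C,A)\to\End_A(N\otimes A)$ commuting with $d$. On $N\otimes A$ the untwisted $d^2$ is the image of $h_A+h_C$ minus right multiplication by $h_A$. So $G_\tau N$ is a module by the Maurer--Cartan equation, and the case of $F_\tau$ is dual. We omit $\tau$ when it is understood.

There are isomorphisms of complexes
\begin{equation}\label{eq:adj}
\Hom_A(GN,M)\cong\Hom(N,M)\cong\Hom_C(N,FM),
\end{equation}
where the middle term has differential $f\mapsto df-(-1)^{|f|}\mu(f\otimes\tau)\rho$. We write $\eta\colon N\to FGN$ and $\gamma\colon GFM\to M$ for the unit and counit of this adjunction.

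For a linear map $f\colon N\to J$ of comodules, let $\bar f=f\otimes1_A$. Let $\partial$ be the differential of $\Hom_A(GN,GJ)=\Hom(N,J\otimes A)$. Directly from the definitions,
\begin{equation}\label{eq:key}
\partial\bar f-\overline{df}=(1\otimes\tau)\delta f,\qquad d(df)=(1\otimes h_C)\delta f .
\end{equation}

\begin{lem}\label{lem:finite}
Let $C$ be $\B A$ or $\Bred A$. The finitely generated twisted $A$-modules are precisely the modules $G_\xi S$ with $S$ a finite $C$-comodule.
\end{lem}

\begin{proof}
Clearly each $G_\xi S$ is such a module. Conversely, write the differential of $V\otimes A$ as $d_V\otimes1+1\otimes d_A+x$ with $x\in\End V\otimes A$. For $\B A$ take $d_V=0$. For $\Bred A$ choose $d_V$ so that $x\in\End V\otimes\bar A$. The algebra $\End V$ is curved, with operator $[d_V,-]$ and curvature $d_V^2$. Its dual is a curved coalgebra $D$, and $V$ is a $D$-comodule. The condition on $d^2$ in $V\otimes A$ says that $x\in\Hom(D,A)$ is a twisting cochain. Now corestrict $V$ along the morphism $D\to C$ of Proposition \ref{prop:rep}.
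\end{proof}

\subsection{Idempotence up to homotopy}\label{sec:idempotent}

\begin{prop}\label{prop:idem}\hfill
\begin{enumerate}
\item Let $C$ be $\B A$ or $\Bred A$, and let $\tau=\xi$. For any comodule $N$ and any coinduced comodule $J$, the map $\Hom_C(N,J)\to\Hom_A(GN,GJ)$ is a quasi-isomorphism.
\item Let $C$ be arbitrary, $A=\Omega C$ and $\tau=\iota$. For any module $M$ and any induced module $Q$, the map $\Hom_A(Q,M)\to\Hom_C(FQ,FM)$ is a quasi-isomorphism.
\item In both situations, $\eta F$, $F\gamma$, $G\eta$ and $\gamma G$ are homotopy equivalences at every object.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $g\in\Hom_C(N,J)$ be closed and let $\phi\in\Hom_A(GN,GJ)$ satisfy $\partial\phi=\bar g$. It suffices to find $u\in\Hom_C(N,J)$ such that $du=g$ and $\phi-\bar u$ is exact.

Suppose $C=\B A$, so that $p=(\xi,h)$. By Proposition \ref{prop:exact} and \eqref{eq:key} there is a linear map $f\colon N\to J$ with
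\[
\partial\bar f-\overline{df}=\phi,\qquad d(df)=-g .
\]
Put $u=-df$. Then $du=g$ and $\phi-\bar u=\partial\bar f$. It follows that $\partial\bar u-\overline{du}=\partial\phi-\bar g=0$ and $d(du)=dg=0$. So $u$ is a comodule map, again by Proposition \ref{prop:exact} and \eqref{eq:key}.

Suppose $C=\Bred A$, so that $p=\xi$. Write $\phi=\bar v+\phi'$ with $\phi'\in\Hom(N,J\otimes\bar A)$. Choose $f$ with $\partial\bar f-\overline{df}=\phi'$ and put $u=v-df$. Then $\phi-\bar u=\partial\bar f$, so $\partial\bar u=\bar g$. By \eqref{eq:key}, the $k$-component of this equation is $du=g$ and its $\bar A$-component is $(1\otimes\xi)\delta u=0$. So $u$ is again a comodule map.

Part (2) is dual to part (1) for $\B A$.

For (3), note that under \eqref{eq:adj} the map in (1) is composition with $\eta_J$. By the Yoneda lemma in the homotopy category, $\eta_J$ is a homotopy equivalence for every coinduced $J$, in particular for $J=FM$. Dually, (2) shows that $\gamma G$ is a homotopy equivalence. Finally, for any adjunction, the invertibility of one of $\eta F$, $F\gamma$, $G\eta$, $\gamma G$ implies that of the other three; these are the standard equivalent definitions of an idempotent adjunction. Apply this to the homotopy categories.
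\end{proof}

\begin{prop}\label{prop:compare}
Let $C$ be $\B A$ or $\Bred A$, and let $\pi\colon\Omega C\to A$ be the morphism with $\pi\iota=\xi$. For any comodule $N$ and any induced $\Omega C$-module $Q$, the map
\[
\Hom_{\Omega C}(Q,G_\iota N)\to\Hom_{\Omega C}(Q,G_\xi N)
\]
induced by $\pi$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Applying $F_\iota$ to $G_\iota N\to G_\xi N$ gives a map $\kappa\colon F_\iota G_\iota N\to F_\xi G_\xi N$. By Proposition \ref{prop:idem}(2) it is enough to show that $\kappa$ is a homotopy equivalence.

The two units satisfy $\kappa\eta^\iota=\eta^\xi$. By Proposition \ref{prop:idem}(3), both $G_\iota\eta^\iota$ and $G_\xi\eta^\xi$ are homotopy equivalences. So is $G_\xi\eta^\iota$, because $\Hom_A(G_\xi-,M)=\Hom_{\Omega C}(G_\iota-,M)$ for every $A$-module $M$. Hence $G_\xi\kappa$ is a homotopy equivalence. The source and target of $\kappa$ are coinduced, so $\kappa$ is one too by Proposition \ref{prop:idem}(1).
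\end{proof}

\subsection{Model category structures on modules and comodules}

The first of the following definitions is that of \cite{GL}.

\begin{defn}
A morphism $f$ in $\Mod A$ is a \emph{weak equivalence} if $\Hom_A(T,f)$ is a quasi-isomorphism for every finitely generated twisted module $T$. The localisation of $\Mod A$ at these maps is $\DII(A)$. A morphism $f$ in $\Comod C$ is a \emph{weak equivalence} if $G_\iota f$ is a weak equivalence of $\Omega C$-modules. For a finite comodule $S$ we put
\[
\Ext_C(S,N)=H^*\Hom_C(S,F_\iota G_\iota N)=H^*\Hom_{\Omega C}(G_\iota S,G_\iota N).
\]
\end{defn}

\begin{thm}\label{thm:models}
Let $A$ be a curved algebra and $C$ a curved coalgebra. There are combinatorial model structures, with the weak equivalences just defined, as follows:
\begin{enumerate}
\item the \emph{projective} structure on $\Mod A$, whose fibrations are the surjections;
\item the \emph{injective} structure on $\Mod A$, whose cofibrations are the injections;
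\item a structure on $\Comod C$ whose cofibrations are the maps $f$ such that $f\otimes C^{\otimes n}$ is injective for all $n\geq0$.
\end{enumerate}
The identity functor from \textup{(1)} to \textup{(2)} is a left Quillen equivalence. The finitely generated twisted modules are compact generators of $\DII(A)$.
\end{thm}

When $C$ is flat, the cofibrations in (3) are just the injections. An injective model for $\DII(A)$ over a field, designed for the duality with contramodules, appears in \cite{HR}.

The proof uses the following known criterion. A weak factorisation system on a locally presentable category is \emph{accessible} if it has an accessible functorial factorisation. A model structure is accessible if both of its weak factorisation systems are; this includes all combinatorial ones.

\begin{transfer}
Let $V\colon\mathsf K\to\mathsf M$ be a left adjoint from a locally presentable category to an accessible model category. Call a map in $\mathsf K$ a cofibration or a weak equivalence if its image under $V$ is one. Suppose that every object $X$ is cofibrant, and that the fold map $X\sqcup X\to X$ factors as a cofibration followed by a weak equivalence. Then these classes define a model structure on $\mathsf K$, which is combinatorial if $\mathsf M$ is.
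\end{transfer}

By \cite[Corollary 2.7]{GKR} and \cite[Theorem 2.23]{BHKKRS}, this conclusion holds as soon as every map $q$ with the right lifting property against all cofibrations is a weak equivalence. Under our hypotheses such a $q$ has a section $s$. Lifting against the cylinder gives a homotopy from $sq$ to the identity, so $sq$ is a weak equivalence. So is $q$, which is a retract of $sq$.

\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $T$ run through a set of representatives of the finitely generated twisted modules. For $T=V\otimes A$, the underlying graded module of $\Hom_A(T,M)$ is $V^*\otimes M$. So $\Hom_A(T,-)$ is exact and preserves colimits. There is a nonzero $T$ with $V$ free: take $V=ke_0\oplus ke_1$ with $de_0=e_1$ and $de_1=-e_0h$. Hence the functors $\Hom_A(T,-)$ also detect injections and surjections.

For (1), take the maps $T\to\operatorname{Cone}(1_T)$ as generating cofibrations and the maps $0\to\operatorname{Cone}(1_T)$ as generating acyclic cofibrations. A map $f$ lifts against the second set exactly when all $\Hom_A(T,f)$ are surjective. It lifts against the first exactly when they are all surjective quasi-isomorphisms. A relative cell complex on the second set is the inclusion of a direct summand with contractible complement, hence a weak equivalence. The recognition theorem \cite[Theorem 2.1.19]{Hov} now applies. Each $T$ is cofibrant, so morphisms $T\to M$ in $\DII(A)$ are given by $H^0\Hom_A(T,M)$. This functor preserves direct sums, and compact generation follows.

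For (2), apply the transfer principle to $M\mapsto(\Hom_A(T,M))_T$. The target is a product of copies of the category of complexes with its injective model structure \cite[Theorem 2.3.13]{Hov}. For (3), apply it to $G_\iota$, with the injective structure on $\Omega C$-modules as target. Since $\Omega C$ is a direct sum of shifts of the modules $C^{\otimes n}$, all of which occur, the cofibrations are as stated. In both cases the usual cylinder $X\oplus\Sigma X\oplus X$ provides the required factorisation.

Finally, projective cofibrations are injective, and (1) and (2) have the same weak equivalences.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a curved algebra over a commutative ring $k$. Let $C$ be $\B A$, or $\Bred A$ if the unit splits, and let $\tau=\xi$.
\begin{enumerate}
\item For a morphism $f$ of $C$-comodules the following are equivalent: $f$ is a weak equivalence; $Gf$ is a weak equivalence; $\Ext_C(S,f)$ is bijective for every finite comodule $S$.
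\item The unit $N\to FGN$ and the counit $GFM\to M$ are weak equivalences for all $N$ and $M$.
\end{enumerate}
The adjunction $G\dashv F$ is a Quillen equivalence between $\Comod C$ and $\Mod A$ with the injective structure. In particular, the homotopy category of $\Comod C$ is equivalent to $\DII(A)$ and is compactly generated by the finite comodules.

Likewise, for every curved coalgebra $C$, the adjunction $G_\iota\dashv F_\iota$ is a Quillen equivalence between $\Comod C$ and $\Mod\Omega C$ with the injective structure.
\end{thm}

\begin{proof}
Let $T$ be a finitely generated twisted $\Omega C$-module. Proposition \ref{prop:compare} gives a quasi-isomorphism
\[
\Hom_{\Omega C}(T,G_\iota N)\to\Hom_A(T\otimes_{\Omega C}A,G_\xi N),
\]
natural in $N$, and $T\otimes_{\Omega C}A$ is a finitely generated twisted $A$-module. So if $G_\xi f$ is a weak equivalence, then $f$ is. If $f$ is a weak equivalence, then each $\Ext_C(S,f)$ is bijective by definition. Taking $T=G_\iota S$ identifies $\Ext_C(S,N)$ with $H^*\Hom_A(G_\xi S,G_\xi N)$. By Lemma \ref{lem:finite}, bijectivity of all $\Ext_C(S,f)$ therefore makes $G_\xi f$ a weak equivalence. This proves (1).

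By Proposition \ref{prop:idem}(3), $G\eta$ and $F\gamma$ are homotopy equivalences. The first fact and (1) show that $\eta$ is a weak equivalence. The second shows that $\Hom_A(GS,\gamma)=\Hom_C(S,F\gamma)$ is a quasi-isomorphism for all $S$, so $\gamma$ is a weak equivalence by Lemma \ref{lem:finite}. This proves (2).

By Proposition \ref{prop:cofree}(1), the graded module $A$ is a direct summand of $k\oplus\Sigma^{-1}C$. Hence $G$ takes cofibrations to injections, and by (1) it is left Quillen. If $f\colon N\to FM$ is any morphism, its adjoint is $\gamma\circ Gf$. By (1) and (2), this is a weak equivalence exactly when $f$ is. So $G\dashv F$ is a Quillen equivalence. It matches the finite comodules with the compact generators of Theorem \ref{thm:models}.

For the last assertion, $G_\iota$ preserves and reflects cofibrations and weak equivalences by construction. The counit is a weak equivalence by parts (2) and (3) of Proposition \ref{prop:idem}, and we conclude as before.
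\end{proof}

\begin{rem}
Let $C$ be an extended bar construction. We saw that $G_\xi\eta^\iota$ is a homotopy equivalence. By Proposition \ref{prop:idem}(1), the cobar resolution $N\to F_\iota G_\iota N$ therefore becomes a quasi-isomorphism under $\Hom_C(-,J)$ for every coinduced $J$. This property determines it up to homotopy equivalence among maps from $N$ to coinduced comodules. So $\Ext_C$ is the derived functor of second kind relative to $k$, and Theorem \ref{thm:main}(1) describes the weak equivalences purely in terms of comodules.
\end{rem}

\subsection{Comparison with the case of a field}

Let $k$ be a field and $A\neq0$. Up to sign conventions, $\Bred A$ is dual to the pseudocompact algebra of \cite[Definition 4.2]{GL}. Our cofibrations of comodules are the injections. Our weak equivalences are created by $G$, and so are Positselski's, by \cite[Lemma 3.8 and Section 4]{GL}. Thus Theorem \ref{thm:models}(3) gives the model structure of \cite[Theorem 8.2]{Pos}, and Theorem \ref{thm:main} gives the equivalence of \cite{GL}.

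Over a field $G$ is left Quillen for the projective structure as well. Over a ring this can fail, whatever cofibrations one chooses for comodules, and even when $A$ is flat and augmented.

\begin{exmp}\label{ex:valuation}
Let $k$ be a valuation ring with fraction field $K$ and maximal ideal $\m=\m^2\neq0$. Multiplication $\m\otimes\m\to\m$ is bijective; let $\nu$ be its inverse. Let $A^0=k$ and $A^1=\m\oplus k$, with no other components and with $d=0$ and $h=0$. Let $C$ be either bar construction of $A$. We claim that no model structure on $\Comod C$ with our weak equivalences makes $G$ left Quillen for the projective structure.

Make $D=k\oplus\m$ a coalgebra with $1$ grouplike and $\Delta a=1\otimes a+a\otimes1+\nu(a)$ for $a\in\m$. Then $N=\m$ is a $D$-comodule with $\rho(a)=a\otimes1+\nu(a)$. The map $D\to\m\subset A^1$ is a twisting cochain, so $N$ becomes a $C$-comodule. The complex $GN$ is $(\nu,0)\colon\m\to(\m\otimes\m)\oplus\m$, and $H^1(GN)\neq0$.

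If the model structure existed, there would be a weak equivalence $f\colon Q\to N$ with $GQ$ projectively cofibrant. Then $GQ$ would be projective as a graded $A$-module. So $Q=GQ\otimes_Ak$ would be projective, hence free, over the local ring $k$. We show that this forces $f=0$, which contradicts $H^1(GN)\neq0$.

Let $\varphi\colon C\to\m\subset k$ be the component of $\xi$ in the summand $\m$ of $A^1$. The operator $y=(1\otimes\varphi)\rho$ acts naturally on all comodules. It is the identity on $N$, so $fy=f$, and $yQ\subset\m Q$. Take $q\in Q$ and write $\rho(q)=\sum q_i\otimes c_i$. Every $y^nq=(1\otimes\varphi^n)\rho(q)$ lies in $\sum kq_i$, hence in one finite free summand $Q_1$ of $Q$. Put $Q_0=Q\cap\sum_nKy^nq\subset Q_1$. The quotient $Q_1/Q_0$ is finitely generated and torsion-free, hence free. So $Q_0$ is a finite summand of $Q$, and $yQ_0\subset Q_0\cap\m Q=\m Q_0$. By Nakayama's lemma $1-y$ is surjective on $Q_0$. Since $f(1-y)=0$, we get $f(q)=0$.
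\end{exmp}

\section{Global Koszul duality over a ring}

We now turn from modules to algebras and coalgebras. For a curved algebra $B$, let $\MCdg(B)$ be the dg category whose objects are the Maurer--Cartan elements of $B$. Its complex of maps from $x$ to $y$ is $B$ with the differential $\partial a=da+ya-(-1)^{|a|}ax$. We write $x\simeq y$ if $x$ and $y$ are isomorphic in $H^0\MCdg(B)$, and put $\M(D,A)=\MCdg\Hom(D,A)$.

We use Tabuada's cofibrantly generated model structure on small dg categories \cite{Tab}. Its weak equivalences are the quasi-equivalences. Its fibrations are the functors that are surjective on Hom complexes and lift isomorphisms in $H^0$. Its acyclic fibrations are those that are surjective on objects and are surjective quasi-isomorphisms on Hom complexes. Every object is fibrant.

\begin{defn}[\cite{BL}]
A morphism $f$ in $\Alg$ is an \emph{MC equivalence} if $\M(D,f)$ is a quasi-equivalence for all $D\in\Cog$. A morphism $g$ in $\Cog$ is an \emph{MC equivalence} if $\M(g,A)$ is a quasi-equivalence for all $A\in\Alg$.
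\end{defn}

\begin{thm}\label{thm:global}
Over any commutative ring there are model structures on $\Alg$ and $\Cog$ in which
\begin{enumerate}
\item the weak equivalences are the MC equivalences;
\item a morphism $f$ in $\Alg$ is a fibration if and only if $\M(D,f)$ is a fibration for all $D$;
\item a morphism $g$ in $\Cog$ is a cofibration if and only if $\Omega g$ is a cofibration.
\end{enumerate}
All algebras are fibrant, all coalgebras are cofibrant, and $\Omega\dashv\B$ is a Quillen equivalence.
\end{thm}

The main step is the following. In \cite{BL} its counterpart is derived from the structure theory of curved coalgebras over a perfect field.

\begin{prop}\label{prop:counit}
The counit $\Omega\B A\to A$ and the unit $C\to\B\Omega C$ are MC equivalences for all $A$ and $C$.
\end{prop}

\begin{proof}
The two statements are dual, so we treat the counit. Put $C=\B A$, $A'=\Omega C$ and $\pi\colon A'\to A$. Any twisting cochain $D\to A$ has the form $\xi g=\pi\iota g$, so $\M(D,\pi)$ is surjective on objects.

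Let $K$ be the cone of $\pi$, viewed as an $A'$-bimodule, and let $x,y\colon D\to A'$ be twisting cochains. The cone of the map induced by $\pi$ on the complex of maps from $x$ to $y$ is $\Hom(D,K)$, with differential $f\mapsto df+yf-(-1)^{|f|}fx$. We must show that it is acyclic.

For any $C$-$D$-bicomodule $X$, the adjunction \eqref{eq:adj} gives
\[
\Hom_{C\text{-}D}(X,\,C\otimes_\iota K\otimes_xD)\cong\Hom_{C\text{-}A'}(X\otimes_xA',\,C\otimes_\iota K).
\]
The right side is acyclic by Proposition \ref{prop:compare}, applied with coefficients in $C$ to $N=C$. Hence the bicomodule $C\otimes_\iota K\otimes_xD$ is contractible. Now apply Proposition \ref{prop:idem}(2) to left $A'$-modules with coefficients in $D$. It gives a quasi-isomorphism
\[
\Hom(D,K)\cong\Hom_{A'\text{-}D}(A'\otimes_yD,\,K\otimes_xD)\to\Hom_{C\text{-}D}(C\otimes_\iota A'\otimes_yD,\,C\otimes_\iota K\otimes_xD),
\]
whose target is acyclic.
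\end{proof}

\subsection{Path objects}

Over a field, the next lemma is in \cite[Section 5]{BL}.

\begin{lem}\label{lem:squarezero}
Let $B'\to B$ be a surjection of curved algebras whose kernel $J$ has square zero. Then $\MCdg(B')\to\MCdg(B)$ is a fibration.
\end{lem}

\begin{proof}
For $x,y\in\MC(B)$, write $J_{x,y}$ for $J$ with the differential $\partial$ above. Let $x'\in\MC(B')$ lie over $x$, and let $u\colon x\to y$ be closed and invertible in $H^0$. Choose any lifts $y'$ and $u'$, and put
\[
c=h+dy'+y'^2,\qquad e=du'+y'u'-u'x' .
\]
Both lie in $J$, and we have $\partial c=0$ in $J_{y,y}$ and $\partial e=cu$ in $J_{x,y}$. Right multiplication by $u$ is a quasi-isomorphism $J_{y,y}\to J_{x,y}$. So $c=\partial a$ and $e=au+\partial b$ for some $a,b\in J$. Then $y'-a$ is Maurer--Cartan, and $u'-b\colon x'\to y'-a$ is closed. By the five lemma, composition with $u'-b$ is a quasi-isomorphism on all Hom complexes, so $u'-b$ is invertible in $H^0$.
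\end{proof}

Homotopies of Maurer--Cartan elements are described in \cite{CHL,BL} by cochains on spheres. We use a smaller interval, based on the device from homotopy type theory of recording separate left and right inverses.

Let $P$ be the path algebra on vertices $e_0,e_1$ and arrows $u\in e_1Pe_0$ and $v,w\in e_0Pe_1$ of degree one, modulo $uv=wu=vuw=0$. It has the basis $e_0,e_1,u,v,w,vu,uw$. Put $\beta=u+v+w$. Then $\beta^2=vu+uw$ is central, so $d=[\beta,-]$ makes $P$ a dg algebra. Killing the arrows gives $(\mathrm{ev}_0,\mathrm{ev}_1)\colon P\to k\times k$. Let $I=P^*$ be the dual coalgebra. We have
\[
\Hom(D\otimes I,A)\cong P\otimes\Hom(D,A)\cong\Hom(D,P\otimes A).
\]

\begin{lem}\label{lem:path}
Let $B$ be a curved algebra.
\begin{enumerate}
\item A Maurer--Cartan element of $P\otimes B$ amounts to objects $x_0,x_1$ of $\MCdg(B)$, closed maps $a\colon x_0\to x_1$ and $b,c\colon x_1\to x_0$ of degree zero, and elements $s,t$ with $\partial s=1-ba$ and $\partial t=1-ac$. In particular, one with given ends $x_0,x_1$ exists if and only if $x_0\simeq x_1$.
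\item The maps $B\to P\otimes B$ and $\mathrm{ev}_i\colon P\otimes B\to B$ induce quasi-equivalences on $\MCdg$.
\item The map $P\otimes B\to B\times B$ induces a fibration on $\MCdg$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $X$ is Maurer--Cartan exactly when $Y=X+\beta$ satisfies $h+d_BY+Y^2=\beta^2$. Writing
\[
Y=e_0\otimes x_0+e_1\otimes x_1+u\otimes a+v\otimes b+w\otimes c+vu\otimes s+uw\otimes t
\]
and comparing components gives (1).

For (2), it suffices to treat $\mathrm{ev}_0$, by the two-out-of-three property. It is surjective on objects and on Hom complexes. The complex of maps from $X$ to $X'$ has differential $f\mapsto d_Bf+Y'f-(-1)^{|f|}fY$. In the kernel of $\mathrm{ev}_0$, the components indexed by $\{v,vu\}$ and by $\{w,uw\}$ form two subcomplexes. The quotient by their sum has components $\{e_1,u\}$. Up to shift and sign, these three complexes are the cones of composition with $a$, with $a'$ and with $a$. They are acyclic because $a$ and $a'$ are invertible in $H^0$.

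The map in (3) is a composite of two square-zero extensions, so Lemma \ref{lem:squarezero} applies.
\end{proof}

\begin{lem}\label{lem:preserve}
The functors $\Omega$ and $\B$ preserve and reflect MC equivalences.
\end{lem}

\begin{proof}
Suppose $f_0,f_1\colon\Omega C\to A$ satisfy $f_0\iota\simeq f_1\iota$. By Lemma \ref{lem:path}(1) they are the two ends of a morphism $\Omega C\to P\otimes A$. By Lemma \ref{lem:path}(2), one of them is then an MC equivalence if and only if the other is.

Let $g\colon C\to C'$ be an MC equivalence and put $f=\Omega g$, so that $f\iota=\iota'g$. Since $\M(g,\Omega C)$ is essentially surjective, there is $r\colon\Omega C'\to\Omega C$ with $rf\iota=r\iota'g\simeq\iota$. Then $fr\iota'g\simeq\iota'g$. Since $\M(g,\Omega C')$ is a quasi-equivalence, $fr\iota'\simeq\iota'$. Thus $rf$ and $fr$ are MC equivalences, and hence so is $f$.

The argument for $\B$ is dual, with $D\otimes I$ in place of $P\otimes A$. Reflection follows from preservation and Proposition \ref{prop:counit}.
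\end{proof}

\subsection{Model category structures on $\Alg$ and $\Cog$}

The test coalgebras $D$ form a proper class, so the ordinary small object argument does not apply. The following substitute is a form of the enriched small object argument \cite[Chapter 13]{Rie}. Its proof follows the method of \cite{BG} and \cite[Section 2]{GKR}.

\begin{lem}\label{lem:wfs}
Let $\mathcal J$ be a set of functors between small dg categories. Let $\mathcal R$ be the class of morphisms $f$ in $\Alg$ such that $\M(D,f)$ has the right lifting property against $\mathcal J$ for all $D$. Then $\mathcal R$ is the right class of an accessible weak factorisation system.
\end{lem}

\begin{proof}
Let $\mathcal A$ be a small dg category. The set of dg functors $\mathcal A\to\M(D,A)$ takes colimits in $D$ to limits. As a functor of $A$ it is accessible and preserves limits. It is therefore representable in each variable, and equals $\Hom_{\Cog}(D,[\mathcal A,A])$ for a right adjoint $[\mathcal A,-]\colon\Alg\to\Cog$. So $f\colon A\to A'$ lies in $\mathcal R$ exactly when, for every $\mathcal A\to\mathcal B$ in $\mathcal J$, the map
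\[
[\mathcal B,A]\to[\mathcal A,A]\times_{[\mathcal A,A']}[\mathcal B,A']
\]
has a section. Call a choice of such sections a \emph{structure} on $f$. Equivalently, a structure is a choice of solutions to all the lifting problems, natural in $D$.

Structured maps and structure-preserving squares form a category. It is obtained from the arrow category of $\Alg$ by an inserter and an equifier of accessible functors that preserve limits. Hence it is locally presentable, and its forgetful functor is accessible and preserves limits, so has a left adjoint. An identity map has a unique structure, and any square from a structured map to an identity preserves structures. It follows that the unit of the adjunction is invertible on codomains. We thus obtain an accessible functorial factorisation $f=qi$, with $i\colon A\to Z$ and with $q$ the free structured map on $f$.

The class $\mathcal R$ is closed under retracts and pullbacks, so it remains to show that $i$ lifts against $\mathcal R$. After pulling back, we are given $g\colon U\to Z$ in $\mathcal R$ and $a\colon A\to U$ with $ga=i$. Choose a structure on $g$. Give $qg$ the structure obtained by lifting first against $q$ and then against $g$. Then $(g,1)\colon qg\to q$ preserves structures. By freeness there is a structure-preserving square $(b,1)\colon q\to qg$ with $bi=a$. The square $(gb,1)\colon q\to q$ preserves structures and satisfies $gbi=i$, so $gb=1$. Thus $b$ is the required lift.
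\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\mathcal W$ be the class of MC equivalences in $\Alg$, and $\mathcal F$ the class in (2). Apply Lemma \ref{lem:wfs} to the generating cofibrations and the generating acyclic cofibrations of dg categories. This gives accessible weak factorisation systems $(\mathcal C,\mathcal F\cap\mathcal W)$ and $(\mathcal C',\mathcal F)$, with $\mathcal C'\subset\mathcal C$. Every algebra is fibrant, and $P\otimes A$ is a path object for $A$ by Lemma \ref{lem:path}.

Let $i\colon A\to A'$ lie in $\mathcal C'$. Since $A$ is fibrant, $i$ has a retraction $r$. Lifting $i$ against $P\otimes A'\to A'\times A'$ gives a morphism $A'\to P\otimes A'$ with ends $1$ and $ir$. Hence $ir\in\mathcal W$, and its retract $i$ lies in $\mathcal W$ too. So $\mathcal C'\subset\mathcal C\cap\mathcal W$, and equality follows by the retract argument. This is the model structure on $\Alg$.

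Now apply the left transfer principle to $\Omega\colon\Cog\to\Alg$. By Lemma \ref{lem:preserve}, the transferred weak equivalences are the MC equivalences. Each $\Omega C$ is cofibrant, because acyclic fibrations of dg categories are surjective on objects. Consider the factorisation
\[
C\sqcup C\to C\otimes I\to C .
\]
The second map is an MC equivalence by Lemma \ref{lem:path}(2). The first is a cofibration provided that the data $(a,b,c,s,t)$ of Lemma \ref{lem:path}(1) lift along any acyclic fibration of dg categories, once lifts of $x_0$ and $x_1$ are given. They do, since the maps on Hom complexes are surjective quasi-isomorphisms: first lift $a,b,c$ to closed maps, and then lift $s,t$. This is the model structure on $\Cog$.

Finally, $\Omega$ is left Quillen, it preserves and reflects weak equivalences, and the counit is a weak equivalence by Proposition \ref{prop:counit}. Hence $\Omega\dashv\B$ is a Quillen equivalence.
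\end{proof}

\begin{rem}
The categories in \cite{BL} also contain the non-strict morphisms $(f,b)\colon A\to A'$ of \cite[Section 4]{GL}. These remain visible here. Such a morphism sends a twisting cochain $x\colon D\to A$ to the twisting cochain $fx+b\epsilon$, naturally in $D$. It therefore induces a strict morphism $\B A\to\B A'$, and so a morphism $A\to A'$ in the homotopy category of $\Alg$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.
\bibitem{AJ} M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and the bar-cobar constructions}, arXiv:1309.6952.
\bibitem{Bar} M.~Barr, \emph{Coalgebras over a commutative ring}, J. Algebra 32 (1974).
\bibitem{BHKKRS} M.~Bayeh, K.~Hess, V.~Karpova, M.~K\k{e}dziorek, E.~Riehl and B.~Shipley, \emph{Left-induced model structures and diagram categories}, arXiv:1401.3651.
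\bibitem{BL} M.~Booth and A.~Lazarev, \emph{Global Koszul duality}, arXiv:2304.08409.
\bibitem{BG} J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems I: accessible AWFS}, J. Pure Appl. Algebra 220 (2016).
\bibitem{Bur} J.~Burke, \emph{Strictly unital A-infinity algebras}, arXiv:1801.06943.
\bibitem{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, Appl. Categ. Structures 29 (2021).
\bibitem{GKR} R.~Garner, M.~K\k{e}dziorek and E.~Riehl, \emph{Lifting accessible model structures}, arXiv:1802.09889.
\bibitem{GHLR} A.~Guan, J.~Holstein, A.~Lazarev and K.~Rasmussen, \emph{Hochschild cohomology of the second kind: Koszul duality and Morita invariance}, arXiv:2312.16645.
\bibitem{GL} A.~Guan and A.~Lazarev, \emph{Koszul duality for compactly generated derived categories of second kind}, arXiv:1909.11399.
\bibitem{Hin} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001).
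\bibitem{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.
\bibitem{HR} Y.~Hoyer and K.~R.~Rasmussen, \emph{An injective model for twisted derived categories and curved Koszul triality}, arXiv:2511.03500.
\bibitem{Lyu} V.~Lyubashenko, \emph{Bar and cobar constructions for curved algebras and coalgebras}, arXiv:1311.7681.
\bibitem{Nic} P.~Nicol\'as, \emph{The bar derived category of a curved dg algebra}, arXiv:math/0702449.
\bibitem{Pos} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no.~996.
\bibitem{Qui} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).
\bibitem{Rie} E.~Riehl, \emph{Categorical homotopy theory}, Cambridge University Press, 2014.
\bibitem{Tab} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005).
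\end{thebibliography}

\end{document}
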